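# A short proof of the Christ–Ma bound for Brill–Noether existence on graph refinements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Ma bounded how finely a graph must be subdivided before it carries the divisors predicted by Brill–Noether theory. Their proof uses the Griffiths–Harris theorem, a Brill–Noether general smoothing, and a moving argument over $\mathbb C((t))$. We replace all three by one lemma on Chern classes, proved by a short induction. No general position argument remains, and the bound improves by a factor $\rho!$, where $\rho$ is the Brill–Noether number.

## 1. Introduction

Graphs are finite, connected and loopless, and may have multiple edges. The *genus* of $G$ is $|E(G)|-|V(G)|+1$. The refinement $G^{(k)}$ is obtained by dividing every edge into $k$ edges.

A *divisor* is an integer combination of vertices, and its *degree* is the sum of its coefficients. Two divisors are *equivalent* if, for some $f\colon V(G)\to\mathbb Z$, their difference has coefficient $\sum_{\text{edges }vw}(f(v)-f(w))$ at each vertex $v$. Following Baker and Norine [BN], a divisor $D$ has *rank at least $r$* if $D-v_1-\dots-v_r$ is equivalent to an effective divisor for all vertices $v_1,\dots,v_r$, not necessarily distinct.

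Fix integers $g,d,r\ge0$ and put
$$s=g-d+r,\qquad \rho=g-(r+1)s=(r+1)(d-r)-gr.$$
We assume $\rho\ge0$ and $s\ge0$, and put
$$N=g!\prod_{i=0}^r\frac{i!}{(s+i)!}.$$

### Previous results

Baker [B, Conjecture 3.9(1)] conjectured that every graph $G$ of genus $g$ has a divisor of degree $d$ and rank at least $r$. This is known for $g\le5$ [AR] and is open in general; see [M] for a recent account.

Baker proved that such a divisor exists on some $G^{(k)}$ ([B, Theorem 3.12]; see also [HKN]). Van Dobben de Bruyn, Smit and van der Wegen [DSW, Remark 3.7] showed that one can take $k\le \nu!\,d^{\nu}$, where $\nu=|E(G)|+d\,|V(G)|^r$. Christ and Ma [CM, Theorem 1] proved that one can take $k\le N$. To my knowledge this is the best previous general bound, and theirs is the only previous proof of it.

### Results

**Theorem 1.** *Let $G$ be a graph of genus $g$. For some positive integer $k\le N/\rho!$, the graph $G^{(k)}$ has a divisor of degree $d$ and rank at least $r$.*

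This contains the theorem of Christ and Ma, and the bound is strictly smaller when $\rho\ge2$. The assumption $s\ge0$ serves only to make $N$ defined. If $s<0$, then $k=1$ works: apply Theorem 1 in degree $g+r<d$, where the bound equals $1$, and add an effective divisor.

We deduce Theorem 1 from a statement about all pointed curves, including those whose Brill–Noether locus has excess dimension.

**Theorem 2.** *Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over a field $K$, with a point $p\in C(K)$. There are a field extension $K'/K$ of degree at most $N/\rho!$ and a line bundle $L$ of degree $d$ on $C_{K'}$ with $h^0(L)\ge r+1$.*

### What is simpler

We keep the idea of [CM] that an effective zero-cycle of small degree on the Brill–Noether locus gives a small refinement. The difficulty is to make the cycle both effective and defined over $K=\mathbb C((t))$. Christ and Ma do this in four steps.

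1. They invoke the Griffiths–Harris theorem [GH] that $W^r_d$ has dimension $\rho$ on a general curve.
2. They appeal to the proof of the smoothing theorem to obtain a smoothing whose generic fibre is general in this sense.
3. They show that $K$-points are Zariski dense in that curve and in its Picard varieties.
4. They choose $K$-rational translates of the theta divisor that cut $W^r_d$ properly, one after another.

All four steps are replaced here by Lemma 3, whose proof uses only a blow-up and the Whitney and projection formulas. In particular, the Griffiths–Harris theorem, the deepest input of [CM], is not needed, and any regular smoothing will do.

The other ingredients are common to both proofs. They are the Chern class computation of Kempf and Kleiman–Laksov, which underlies the class formula quoted in [CM], and Baker's passage from curves to graphs. We write both out. We assume neither a result of [CM] nor a Brill–Noether existence theorem.

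## 2. Conventions and standard facts

A *variety* is an integral projective scheme over $K$, not necessarily geometrically integral. Cycles are defined over $K$, and their classes are taken modulo rational equivalence. A cycle is *effective* if its coefficients are non-negative integers; the cycle $0$ is allowed. Subbundles have locally free quotients. We write $S_y$ for the fibre of a bundle $S$ at a point $y$.

Besides the basic properties of Chern classes [F, Chapter 3] and of divisors on arithmetic surfaces, we use four standard facts.

**(A) Porteous formula.** Let $E$ be a vector bundle of rank $e$ on a variety $J$. Let $\pi\colon \mathrm{Gr}\to J$ be the Grassmann bundle of $a$-planes in $E$, with tautological subbundle $S$. For $n\ge e-a$,
$$\pi_*\bigl(c_a(S^\vee)^n\cap[\mathrm{Gr}]\bigr)=\det\bigl(c_{n-e+a+j-i}(-E)\bigr)_{0\le i,j<a}\cap[J],$$
where $c(-E)=c(E)^{-1}$. This is [F, Theorem 14.4(a)] for the zero map $E\to\mathcal O_J^{\,n}$.

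**(B) Poincaré formula.** Let $(C,p)$ be as in Theorem 2. Then $J=\operatorname{Pic}^d_{C/K}$ is a smooth variety of dimension $g$, and $C\times J$ carries a universal line bundle $\mathcal L$ that is trivial on $\{p\}\times J$. Let $q\colon C\times J\to J$ be the projection. If $d+n>2g-2$, then $E=q_*\mathcal L(np)$ is a vector bundle of rank $d+n+1-g$ with fibres $H^0(L(np))$. Over $\overline K$, modulo numerical equivalence,
$$c(E)=\exp(-\theta),\qquad \deg\theta^g=g!,$$
where $\theta$ is the class of the theta divisor. See [ACGH, VII.2 and VII.4], and [KL] for arbitrary characteristic. Theorem 1 needs only characteristic zero.

**(C) Smoothing.** For every graph $G$ of genus $g$ there is a regular, flat, proper curve over $\mathbb C[[t]]$ with the following fibres. The generic fibre is smooth and geometrically connected of genus $g$. The special fibre is a reduced nodal union of projective lines with dual graph $G$. See Conrad's Appendix B to [B].

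**(D) Resolving a node.** Consider a nodal curve over a complete discrete valuation ring with residue field $\mathbb C$ and uniformizer $u$. At a node with formal equation $xy=u^k$, the minimal resolution replaces the node by a chain of $k-1$ projective lines, each of multiplicity one [L, Corollary 10.3.25].

## 3. The effectivity lemma

A *unipotent filtration* of a vector bundle $F$ is a chain of subbundles
$$F=F_0\supset F_1\supset\dots\supset F_m=0$$
in which every $F_i/F_{i+1}$ is a trivial line bundle. Such filtrations are preserved by pullback.

**Lemma 3.** *Let $F$ be a vector bundle with a unipotent filtration on a variety $Y$, and let $S\subset F$ be a subbundle of rank $a$.*

*(i) For every $j$, the class $c_j(S^\vee)\cap[Y]$ is represented by an effective cycle.*

*(ii) If $j=a\ge1$, this cycle can be chosen with support in $\{y: S_y\subset (F_1)_y\}$.*

*Proof.* We induct on $a$, for all $Y$ at once. The case $a=0$ is trivial.

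For $a\ge1$, take the largest $i$ with $S\subset F_i$. Then the map
$$\varphi\colon S\longrightarrow F_i/F_{i+1}\cong\mathcal O_Y$$
is nonzero. Let $b\colon Y'\to Y$ be the blow-up of the ideal $\varphi(S)$, and let $\Delta$ be its exceptional Cartier divisor, which may be empty. The image of $b^*\varphi$ is $\mathcal O_{Y'}(-\Delta)$, so there is an exact sequence of vector bundles
$$0\to S'\to b^*S\to\mathcal O_{Y'}(-\Delta)\to0 .$$
Thus $S'$ is a subbundle of $b^*F$ of rank $a-1$. Since $b$ is birational, the Whitney and projection formulas give
$$c_j(S^\vee)\cap[Y]=b_*\Bigl(c_j(S'^\vee)\cap[Y']+c_{j-1}(S'^\vee)\cap[\Delta]\Bigr).$$
Both terms have effective representatives, by induction applied to $Y'$ and to the reduced irreducible components of $\Delta$. This proves (i).

If $j=a$, the first term vanishes because $S'$ has rank $a-1$. We then obtain an effective cycle supported on $b(\Delta)$. At each $y\in b(\Delta)$ we have $\varphi_y=0$, so $S_y\subset(F_{i+1})_y\subset(F_1)_y$. This proves (ii). ∎

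Splitting off a line bundle after a blow-up is a standard device. The statement of the lemma was suggested by positivity arguments for solvable group actions, as in [G], but no such result is used.

## 4. Proof of Theorem 2

Take $n=2g$, and let $J$, $\mathcal L$ and $E=q_*\mathcal L(np)$ be as in (B). The rank of $E$ is $e=n+r+1-s$. This is at least $r+1$, because $\rho\ge0$ forces $s\le g$.

**Step 1: Taylor expansion at $p$.** Put $m=d+n+1$ and
$$F_i=q_*\Bigl(\mathcal L\bigl((n-i)p\bigr)\big/\mathcal L\bigl((n-m)p\bigr)\Bigr),\qquad 0\le i\le m.$$
Each quotient $F_i/F_{i+1}$ is isomorphic to $\mathcal L|_{\{p\}\times J}\cong\mathcal O_J$. So the $F_i$ form a unipotent filtration of $F=F_0$.

The natural map $E\to F$ is injective on every fibre, since its kernel at $L$ is the space of sections of the line bundle $L((n-m)p)$, which has degree $-1$. Hence $E$ is a subbundle of $F$. A section of $L(np)$ lies in the fibre of $F_i$ exactly when it vanishes to order at least $i$ at $p$.

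**Step 2: an effective zero-cycle.** Let $\pi\colon\mathrm{Gr}\to J$ be the Grassmann bundle of $(r+1)$-planes in $E$, with tautological subbundle $S$. Omitting pullbacks from the notation, we have subbundles $S\subset E\subset F$ on $\mathrm{Gr}$. Also
$$\dim\mathrm{Gr}=g+(r+1)(n-s)=(r+1)n+\rho .$$
Consider the closed sets
$$T_i=\{y\in\mathrm{Gr}: S_y\subset(F_i)_y\}.$$

We claim that, for $0\le i\le n$, the class $c_{r+1}(S^\vee)^i\cap[\mathrm{Gr}]$ is represented by an effective cycle supported on $T_i$. This is clear for $i=0$. Suppose it holds for some $i<n$, and let $Y$ be a variety occurring in the cycle. The map $S\to F/F_i$ vanishes at every point of the reduced scheme $Y$, so $S|_Y$ is a subbundle of $F_i|_Y$. Lemma 3(ii), applied to $S|_Y\subset F_i|_Y$, represents $c_{r+1}(S^\vee)\cap[Y]$ by an effective cycle on $T_{i+1}$. Summing over the $Y$, with their multiplicities, proves the claim.

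Now take the cycle obtained for $i=n$, and apply Lemma 3(i) to $E\subset F$ on each of its components, with $j=\rho$. This gives an effective zero-cycle $Z$, supported on $T_n$, that represents
$$c_\rho(E^\vee)\,c_{r+1}(S^\vee)^n\cap[\mathrm{Gr}].$$

**Step 3: its degree.** Degrees can be computed over $\overline K$. By (B), both $c(E^\vee)$ and $c(-E)$ are numerically equal to $\exp(\theta)$. So (A) and the projection formula give
$$\deg Z=\deg\left(\frac{\theta^\rho}{\rho!}\,\det\Bigl(\frac{\theta^{s+j-i}}{(s+j-i)!}\Bigr)_{0\le i,j\le r}\right)=\frac{g!}{\rho!}\,\det\Bigl(\frac1{(s+j-i)!}\Bigr)_{0\le i,j\le r},$$
where entries with $s+j-i<0$ are zero.

Multiply column $j$ of the last matrix by $(s+j)!$. Its $(i,j)$ entry becomes the value at $x=s+j$ of the monic degree $i$ polynomial $x(x-1)\cdots(x-i+1)$. The new determinant is therefore the Vandermonde determinant $\prod_{i<j}(j-i)=\prod_{j=0}^r j!$. Hence
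$$\deg Z=N/\rho!>0.$$

**Step 4: conclusion.** Since $Z$ is effective and nonzero, its support contains a closed point $y\in T_n$ whose residue field $K'$ satisfies $[K':K]\le N/\rho!$. This point gives a line bundle $L$ of degree $d$ on $C_{K'}$ and an $(r+1)$-dimensional space $S_y$ of sections of $L(np)$. These sections vanish to order at least $n$ at $p$, so $S_y\subset H^0(L)$. ∎

## 5. Proof of Theorem 1

This is Baker's specialization argument [B, §2], with the degree of the field extension recorded as in [CM].

Let $R=\mathbb C[[t]]$ and $K=\mathbb C((t))$. Let $X/R$ be any curve as in (C), with generic fibre $C$. By Hensel's lemma, $C$ has a $K$-point. Take $K'$ and $L$ from Theorem 2, and put
$$k=[K':K]\le N/\rho!.$$

The integral closure $R'$ of $R$ in $K'$ is a complete discrete valuation ring with residue field $\mathbb C$. So the extension is totally ramified, and $t$ is a unit times $u^k$ for a uniformizer $u$ of $R'$. Since $X$ is regular, each node has formal equation $xy=t$. Over $R'$ this becomes $xy=u^k$ after rescaling $x$. By (D), the minimal resolution $X'$ of $X_{R'}$ has reduced nodal special fibre with dual graph $G^{(k)}$. Write $X_v$ for the component corresponding to a vertex $v$ of $G^{(k)}$.

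As $X'$ is regular, $L$ extends to a line bundle $M$ on $X'$. Define
$$D=\sum_v\deg(M|_{X_v})\,v .$$
This is a divisor of degree $d$ on $G^{(k)}$. We check that it has rank at least $r$.

Let $v_1,\dots,v_r$ be vertices of $G^{(k)}$. By Hensel's lemma, choose sections $P_i$ of $X'/R'$ through non-nodal points of $X_{v_i}$. Since $h^0(L)\ge r+1$, the bundle $M(-P_1-\dots-P_r)$ has a nonzero section on the generic fibre. As a rational section on $X'$, it has divisor
$$H+\sum_w f(w)X_w,$$
where $f$ is integer valued and $H$ is effective and contains no $X_w$.

For $w\ne v$, the intersection number $X_w\cdot X_v$ is the number of edges joining $v$ and $w$. Also $\sum_wX_w\cdot X_v=0$, because the special fibre is a principal divisor. Intersecting the divisor above with $X_v$ shows that the coefficient of $v$ in $D-v_1-\dots-v_r$ is
$$H\cdot X_v+\sum_{\text{edges }vw}\bigl(f(w)-f(v)\bigr).$$
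So $D-v_1-\dots-v_r$ is equivalent to the effective divisor $\sum_v(H\cdot X_v)\,v$. Hence $D$ has rank at least $r$. ∎
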